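\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\co{\colon}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\DiffR{\operatorname{Diff}^\infty_+(\mathbb{R})}
\newcommand\DiffI{\operatorname{Diff}^\infty_0(I)}
\newcommand\PLR{\operatorname{PL}_+(\mathbb{R})}

\begin{document}

\title[RAAGs on the line without normal forms]{Smooth actions of right-angled Artin groups on the line, without normal forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Baik, Kim and Koberda that right-angled Artin groups act faithfully on the real line by $C^\infty$ diffeomorphisms. The proof uses only the defining presentation and the flow of a bump vector field. It also applies to countable residually RAAG groups, to piecewise-linear actions, and to graph products.
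\end{abstract}

\maketitle

\section{Introduction}
A finite simplicial graph $\Gamma$, with vertices $V(\Gamma)$ and edges $E(\Gamma)$, determines the \emph{right-angled Artin group} (or \emph{RAAG})
\[A(\Gamma)=\langle V(\Gamma)\mid uv=vu \textrm{ for all } \{u,v\}\in E(\Gamma)\rangle.\]
We write $\DiffR$ for the group of increasing $C^\infty$ diffeomorphisms of the line. The purpose of this note is to simplify the proof of the following result.

\begin{thm}[Baik--Kim--Koberda~\cite{BKK2016}]\label{t:main}
For each finite simplicial graph $\Gamma$, there is an injective homomorphism $A(\Gamma)\to\DiffR$.
\end{thm}

Given $1\ne g\in A(\Gamma)$, we read a shortest expression for $g$ once, from right to left, and mark some of its factors. We then let the $i$th marked factor carry the point $i$ to $i+1$, while the unmarked factors leave the moving point where it is.

A group is \emph{residually RAAG} if each of its nontrivial elements survives under a homomorphism to some right-angled Artin group; limit groups are examples. Let $\PLR$ be the group of increasing piecewise-linear homeomorphisms of $\R$ with locally finitely many break points. The same proof recovers the following extensions of Theorem~\ref{t:main}, which are also due to~\cite{BKK2016}.

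\begin{cor}\label{c:residual}
If $G$ is countable and residually RAAG, then both $\DiffR$ and $\PLR$ contain a copy of $G$.
\end{cor}

The argument does not depend on the vertex groups being cyclic. The \emph{graph product} of groups $(G_v)_{v\in V(\Gamma)}$ is the quotient of their free product in which $G_u$ commutes with $G_v$ for each edge $\{u,v\}$. Let $\DiffI\le\DiffR$ consist of the diffeomorphisms that fix every point outside $I=[0,1]$. A group is \emph{residually} $\DiffI$ if each of its nontrivial elements survives under a homomorphism to $\DiffI$.

\begin{cor}\label{c:product}
A graph product of residually $\DiffI$ groups is residually $\DiffI$. If it is countable, then it embeds into $\DiffR$.
\end{cor}

\subsection{Notes and references}
The proof in~\cite{BKK2016} begins by rewriting $g$ as a left--greedy product of clique words, that is, of words whose letters pairwise commute. A separate lemma produces this normal form by sliding letters and maximizing a lexicographic complexity. One then selects a vertex from each clique so that consecutive choices do not commute, records the signs of their exponents, and follows a sequence of trapping intervals. The account in Koberda's survey~\cite{Koberda2017} follows a single orbit, and rests on the same normal form.

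Our observation is that the letters of a block need not commute with each other. It is enough that they commute with \emph{one} letter of the block. A shortest word already splits into such blocks as it stands. The normal form, its existence lemma and the subsequent selection of vertices can therefore all be dropped, and no solution of the word problem is used. Taking $n$th roots in a flow then removes the signs and the trapping intervals.

The factorization~\eqref{e:blocks} below resembles the central form of M.~Kapovich~\cite{Kapovich2012} (see also~\cite{Runnels2020}), with the clique condition omitted. When $\Gamma$ has no edges, our argument reduces to the classical device of moving a point along a reduced word in a free group. Corollary~\ref{c:product} may be compared with a residual property of certain free products proved by Kim and Koberda~\cite{KK2020}. The line cannot be replaced by a compact one-manifold in Theorem~\ref{t:main}; see~\cite{BKK2019}. These results are mentioned for context, and none is used in the proofs.

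\section{Acknowledgements}
Two ideas in this note are taken from Baik, Kim and Koberda~\cite{BKK2016}: detecting a single element by an action on a chain of overlapping intervals, and placing countably many such actions side by side.

\section{Moving a point along a word}
A map or an action is \emph{supported in} $J\subseteq\R$ if it fixes every point outside $J$. Groups act on the left, and no vertex is adjacent to itself.

\begin{lem}\label{l:oneword}
For each $1\ne g\in A(\Gamma)$, there is a homomorphism $\phi\co A(\Gamma)\to\DiffR$, supported in a compact interval, such that $\phi(g)\ne1$.
\end{lem}

\begin{proof}
Write $g$ as a product of as few \emph{syllables} $v^n$ as possible, where $v\in V(\Gamma)$ and $0\ne n\in\Z$. Read this product from right to left. Mark the first syllable, and thereafter mark a syllable exactly when its vertex is not adjacent to that of the most recently marked one. If the marked syllables are $v_1^{n_1},\ldots,v_k^{n_k}$, then $k\ge1$ and our product reads
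\begin{equation}\label{e:blocks}
g=(c_kv_k^{n_k})\cdots(c_2v_2^{n_2})(c_1v_1^{n_1}),
\end{equation}
where $c_i$ is a possibly empty product of powers of vertices adjacent to $v_i$. By construction, $v_{i+1}$ is not adjacent to $v_i$. Nor is it equal to $v_i$, since then $v_{i+1}^{n_{i+1}}c_iv_i^{n_i}=c_iv_i^{n_{i+1}+n_i}$ would save a syllable.

For $1\le i\le k$, put $I_i=[i-\frac13,\,i+\frac43]$. Two of these intervals meet only if their indices are consecutive, so
\begin{equation}\label{e:disjoint}
I_i\cap I_j=\varnothing\quad\textrm{if $i\ne j$ and $v_i,v_j$ are equal or adjacent.}
\end{equation}
Take a smooth vector field that vanishes outside $I_i$ and equals $d/dx$ on $[i,i+1]$, and let $f_i$ be its flow at time $1/n_i$. Then $f_i$ is supported in $I_i$, and $f_i^{n_i}(i)=i+1$.

Let each vertex $v$ act as $f_i$ on every $I_i$ with $v_i=v$, and as the identity elsewhere. By~\eqref{e:disjoint}, this is a well-defined diffeomorphism, and adjacent vertices are supported in disjoint sets and hence commute. We obtain an action $\phi$ of $A(\Gamma)$ supported in $[0,k+2]$. On $I_i$, the vertex $v_i$ acts as $f_i$, and $c_i$ acts trivially by~\eqref{e:disjoint}. Thus $c_iv_i^{n_i}$ sends $i$ to $i+1$, and~\eqref{e:blocks} gives $\phi(g)(1)=k+1\ne1$.
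\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
List the nontrivial elements of $A(\Gamma)$ as $g_1,g_2,\ldots$, and let $\phi_j$ be the action that Lemma~\ref{l:oneword} gives for $g_j$. After conjugating by translations, we may assume that the $\phi_j$ are supported in pairwise disjoint compact intervals $J_j\subset[j,\infty)$. Let $A(\Gamma)$ act by $\phi_j$ on each $J_j$, and trivially elsewhere. This action is by $C^\infty$ diffeomorphisms because a bounded set meets only finitely many $J_j$. It is faithful because $g_j$ moves a point of $J_j$.
\end{proof}

This action is trivial on $(-\infty,1]$. So we have also recovered the sharper statement in~\cite{BKK2016} that $A(\Gamma)$ acts smoothly and faithfully on $[0,\infty)$, fixing a neighborhood of $0$ pointwise.

\begin{proof}[Proof of Corollary~\ref{c:residual}]
By composing with a homomorphism to a right-angled Artin group, we see that Lemma~\ref{l:oneword} holds for $G$. The proof of Theorem~\ref{t:main} used only that lemma and countability, so $G$ embeds into $\DiffR$.

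For $\PLR$, it suffices to choose piecewise-linear maps $f_i$ supported in $I_i$ with $f_i^{n_i}(i)=i+1$. Put $N=\abs{n_i}$. Let $h$ be the homeomorphism supported in $I_i$ that equals $x\mapsto x+1/N$ on $[i,\,i+1-1/N]$ and is affine on each of the two remaining pieces of $I_i$. Then $h^N(i)=i+1$, and we take $f_i=h^{n_i/N}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:product}]
Repeat the proof of Lemma~\ref{l:oneword}, with a syllable now meaning a nontrivial element of a vertex group. The marked syllables $h_i\in G_{v_i}$ satisfy $g=(c_kh_k)\cdots(c_1h_1)$, where $c_i$ is a product of syllables at vertices adjacent to $v_i$. Minimality gives~\eqref{e:disjoint} as before.

Choose $\rho_i\co G_{v_i}\to\DiffI$ such that $\rho_i(h_i)$ sends some point $p$ to a point $q\ne p$. Both points lie in $(0,1)$. Hence some diffeomorphism of $\R$, which is decreasing if $q<p$, takes $I,p,q$ to $I_i,i,i+1$ respectively. After conjugating by it, we may assume that $\rho_i$ is supported in $I_i$ and that $\rho_i(h_i)(i)=i+1$.

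Let $G_v$ act by $\rho_i$ on every $I_i$ with $v_i=v$, and trivially elsewhere. By~\eqref{e:disjoint}, this defines an action of the graph product, supported in $[0,k+2]$, in which $c_ih_i$ sends $i$ to $i+1$. Thus $g$ sends $1$ to $k+1$. Rescaling $[0,k+2]$ to $I$ proves the first assertion, and the proof of Theorem~\ref{t:main} then gives the second.
\end{proof}

\end{document}
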